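\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Optimal Clique-Based Separators in Pseudo-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique-based separator is a balanced separator partitioned into cliques, where a clique $K$ has weight $\log(|K|+1)$. Disk graphs on $n$ vertices have such separators of weight $O(\sqrt n)$. For pseudo-disk graphs, de Berg et al.\ (Algorithmica, 2023) proved the bound $O(n^{2/3}\log n)$ and asked whether it can be improved. We show that the optimal bound is $\Theta(\sqrt{n\log n})$. We also show that every pseudo-disk graph $G$ has a balanced separator consisting of $O(\sqrt{\alpha(G)})$ cliques, which is again optimal.

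The main tool is a decomposition theorem for induced $K_{t,t}$-free graphs that exclude an induced minor. We obtain it from covers of long paths that resemble the polynomial crossing-edge covers of Niu and Wang (arXiv, 2026). It also lowers the bound of Ackerman et al.\ (Comput.\ Geom., 2014) on the number of edges of a geometric graph with no natural $k$-grid from $O_k(n\log^2 n)$ to $O_k(n\log n)$.
\end{abstract}

\section{Introduction}

Notation and terminology are collected in Section~\ref{s2}. The theorem of Lipton and Tarjan \cite{LT79} that planar graphs have balanced separators of size $O(\sqrt n)$ underlies many divide-and-conquer algorithms. It does not extend to geometric intersection graphs, since these may contain large cliques. De Berg et al.\ \cite{BBKMZ20} therefore introduced \emph{clique-based separators}: balanced separators partitioned into cliques $K_1,\dots,K_s$, with \emph{weight} $\sum_i\log(|K_i|+1)$. An independent set can meet a separator of weight $w$ in at most $2^w$ ways. They proved that intersection graphs of $n$ convex fat objects in the plane, such as disks, have clique-based separators of weight $O(\sqrt n)$.

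Pseudo-disks are the standard topological generalization of disks. They may be long and thin, so packing arguments do not apply to them. De Berg, Kisfaludi-Bak, Monemizadeh and Theocharous \cite{BKMT23} obtained weight $O(n^{2/3}\log n)$ for pseudo-disk graphs, and weight $O(\sqrt n\log n)$ when the pseudo-disks are polygons of total complexity $O(n)$. To our knowledge these are the best previous bounds. They left open how close pseudo-disks come to fat objects.

\begin{problem}[de Berg et al.\ \cite{BKMT23}]\label{prob}
Can the bound $O(n^{2/3}\log n)$ on the weight of clique-based separators of pseudo-disk graphs be improved, and how far?
\end{problem}

Our first theorem settles Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Every pseudo-disk graph $G$ on $n\ge2$ vertices has
\begin{enumerate}[label=(\roman*)]
\item a clique-based separator of weight $O(\sqrt{n\log n})$, and
\item a clique-based separator consisting of $O(\sqrt{\alpha(G)})$ cliques.
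\end{enumerate}
Both bounds are tight up to a constant factor. The first is tight even for pseudo-disks that are axis-parallel rectangles.
\end{theorem}

Thus Theorem~\ref{thm:main} improves both bounds of \cite{BKMT23}, and it shows that the weight $O(\sqrt n)$ known for disks is not attainable.

Our starting point is that pseudo-disk graphs are induced $K_{3,3}$-free. Building on Hajebi and Spirkl \cite{HS26}, Niu and Wang \cite{NW26} proved the following for induced $K_{t,t}$-free graphs: if no large induced matching crosses a cut, then the crossing edges are covered by a set of polynomially bounded independence number. They used this to bound the tree-independence number in terms of sim-width. Following them, we look for sets of small independence number in these graphs. We prove a similar covering principle for paths, with a loss that is polynomial in the length of the paths. This leads to our second theorem.

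\begin{theorem}\label{thm:pieces}
For every graph $H$ and integer $t\ge2$, there is a constant $C$ such that every induced $K_{t,t}$-free graph $G$ with no induced minor $H$ has vertex sets $X_1,\dots,X_p$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every vertex and every edge of $G$ lies in some $G[X_i]$.
\item $\alpha(X_i)\le C$ for every $i$.
\item $\sum_i|J\cap X_i|\le |J|+\alpha(G)/2$ for every independent set $J$.
\end{enumerate}
Consequently, every independent set $J$ satisfies
\begin{equation}\label{eq:sum}
\sum_{v\in J}\alpha(N(v))\le 2C\,\alpha(G).
\end{equation}
\end{theorem}

Taking $J$ maximum in \eqref{eq:sum} gives a vertex whose neighborhood has bounded independence number; for pseudo-disks this is a theorem of Pinchasi \cite{Pin14}. Chudnovsky et al.\ \cite{CCSL26} obtained bounds of square-root type on the tree-independence number when a biclique is excluded as an induced \emph{minor}. That hypothesis fails for pseudo-disk graphs, which contain every biclique as an induced minor.

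The two proofs draw on several further ideas. For Theorem~\ref{thm:pieces}, we use linear programming duality over sets of small independence number, in the spirit of \cite{CSL25}. We find induced minors from random paths as in \cite{Mat14,Lee17,KL24}, grow balls as in \cite{LR99}, and recurse as in \cite{Fre87}. For Theorem~\ref{thm:main}, we use \eqref{eq:sum} to choose a small net and then separate its Delaunay triangulation. Delaunay triangulations of nets go back to \cite{MSW90}, and planar separators of cuttings are used in \cite{AHW19}.

Section~\ref{s2} fixes notation and lists the known results that we need. Section~\ref{s3} proves Theorem~\ref{thm:pieces}, and Section~\ref{s4} deduces Theorem~\ref{thm:main}. Section~\ref{s5} gives an application to natural grids and some final remarks.

\section{Preliminaries}\label{s2}

Graphs are finite and simple, and logarithms are to base $2$. We write $\alpha(G)$ for the independence number of $G$, and $\alpha(X)$ for $\alpha(G[X])$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{separation} is a partition $(A,S,B)$ of $V(G)$ in which $A$ and $B$ are anticomplete. A set $S$ is a \emph{balanced separator} if every component of $G-S$ has at most $2|V(G)|/3$ vertices. Every tree decomposition has a bag that is a balanced separator, and every planar graph on $m$ vertices has treewidth $O(\sqrt m)$.

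A graph $H$ is an \emph{induced minor} of $G$ if there are disjoint connected sets $B_u\subseteq V(G)$, $u\in V(H)$, such that an edge joins $B_u$ and $B_v$ exactly when $uv\in E(H)$. A \emph{string graph} is an intersection graph of curves in the plane, or equivalently of connected vertex sets of a planar graph. No string graph has the $1$-subdivision of $K_5$ as an induced minor; see \cite{Lee17}. We also use the Hanani--Tutte theorem: a graph is planar if it has a drawing in which any two edges without a common end cross an even number of times.

An \emph{arrangement of pseudo-circles} is a finite family of simple closed curves, in the plane or on the sphere, any two of which are disjoint or meet in exactly two points, where they cross. A family of \emph{pseudo-disks} consists of the closed regions enclosed by such curves in the plane. Its intersection graph is a \emph{pseudo-disk graph}. As usual, we may take all curves to be piecewise linear.

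\begin{lemma}[\cite{CH12,PR08,RR20}]\label{lem:pd}
There is an absolute constant $c$ such that the following hold for every family $\mathcal D$ of pseudo-disks.
\begin{enumerate}[label=(\roman*)]
\item Join two members of $\mathcal D$ if some point lies in both of them and in no other member. The resulting graph is planar.
\item Let $W$ be a finite point set that meets every member of $\mathcal D$. If at most $\nu$ of the sets $D\cap W$, $D\in\mathcal D$, are pairwise disjoint, then some set of at most $c\nu$ points of $W$ meets every member of $\mathcal D$.
\end{enumerate}
\end{lemma}

Part (i) follows from the existence of planar dual supports \cite{RR20}. Part (ii) combines linear programming duality with the constant-factor rounding of fractional packings \cite{CH12} and the $\varepsilon$-nets of size $O(1/\varepsilon)$ of \cite{PR08}. It implies that every vertex set $X$ of a pseudo-disk graph can be partitioned into at most $c\,\alpha(X)$ cliques.

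\begin{lemma}[Snoeyink and Hershberger \cite{SH91}]\label{lem:SH}
Given an arrangement of pseudo-circles on the sphere and three points that do not all lie on one of its curves, we can add a curve through the three points so that the result is an arrangement of pseudo-circles.
\end{lemma}

A \emph{generalized configuration} is a finite point set in the plane together with a pseudoline through each pair of points. Any two of the pseudolines cross exactly once, and we require that none contains three of the points. A pair of points is a \emph{hull edge} if all other points lie on one side of its pseudoline.

\begin{lemma}[see \cite{GP84,Knu92}]\label{lem:hull}
The hull edges of a generalized configuration of at least three points form a single cycle.
\end{lemma}

\section{Proof of Theorem~\ref{thm:pieces}}\label{s3}

We begin with the covering principle. A \emph{weighting} of $G$ is a function $w\colon V(G)\to\mathbb R_{\ge0}$ of total weight at most $1$. Write $w(X)=\sum_{v\in X}w(v)$ and
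\[
e(w)=\sum_{v\in V(G)}w(v)\,w(N[v]).
\]
If a random vertex set contains each $v$ with probability $\lambda w(v)$, then two independent copies of it fail to be anticomplete with probability at most $\lambda^2e(w)$. The setting of \cite{NW26} corresponds to the weightings that put $1/2$ on both ends of a crossing edge.

\begin{proposition}\label{prop:cover}
Let $z\ge t\ge2$, let $G$ be induced $K_{t,t}$-free, and let $\mathcal W$ be a finite set of weightings of $G$. Then some set $Z$ with $\alpha(Z)\le z$ meets the support of every member of $\mathcal W$, or some convex combination $w$ of members of $\mathcal W$ satisfies $e(w)=O_t(z^{-1/t})$.
\end{proposition}

Call a vertex set $F$ \emph{thin} if $\alpha(F)<t$. Single vertices are thin. In an induced $K_{t,t}$-free graph, so is the common neighborhood of any independent set of size $t$. The proposition rests on the following counting lemma of K\H{o}v\'ari--S\'os--Tur\'an type.

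\begin{lemma}\label{lem:dense}
Let $t\ge2$ and $0<\eta\le1$. Let $w$ be a weighting of an induced $K_{t,t}$-free graph such that $w(F)\le\eta$ for every thin set $F$. Then $e(w)=O_t(\eta^{1/t})$.
\end{lemma}

\begin{proof}
Let $i_j(X)$ be the sum of $w(x_1)\cdots w(x_j)$ over all ordered $j$-tuples of distinct, pairwise nonadjacent vertices of $X$, with $i_0(X)=1$. We first show by induction on $j$ that there are constants $c_j=c_j(t)>0$ with
\begin{equation}\label{eq:count}
i_j(X)\ge c_j\,w(X)^j\qquad\text{whenever }w(X)\ge(3t)^j\eta.
\end{equation}
Take $c_0=1$. For $j\ge1$, let $Y=\{y\in X: w(X\setminus N[y])<w(X)/(2t)\}$. If $Y$ contained an independent set of size $t$, its common neighborhood would have weight greater than $w(X)/2-t\eta\ge\eta$, although it is thin. Hence $Y$ is thin, and $w(Y)\le\eta\le w(X)/2$. For $y\in X\setminus Y$ we have $w(X\setminus N[y])\ge w(X)/(2t)\ge(3t)^{j-1}\eta$. Therefore
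\[
i_j(X)=\sum_{y\in X}w(y)\,i_{j-1}(X\setminus N[y])\ge\frac{w(X)}2\,c_{j-1}\Bigl(\frac{w(X)}{2t}\Bigr)^{j-1},
\]
which proves \eqref{eq:count}.

Summing over independent $t$-tuples first and over their common neighbors second gives $\sum_v w(v)\,i_t(N(v))\le\eta$. Let $U=\{v:w(N(v))\ge(3t)^t\eta\}$. By H\"older's inequality and \eqref{eq:count},
\[
\sum_{v\in U}w(v)\,w(N(v))\le\Bigl(\sum_{v\in U}w(v)\,w(N(v))^t\Bigr)^{1/t}\le(\eta/c_t)^{1/t}.
\]
Thus $e(w)\le\eta+(3t)^t\eta+(\eta/c_t)^{1/t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Suppose that the first outcome fails. Let $F$ be a random thin set with an arbitrary distribution, and let $Z=\{v:\Pr[v\in F]>t/z\}$. Every independent set $J\subseteq Z$ satisfies $|J|t/z\le\mathbb E|J\cap F|<t$, so $\alpha(Z)\le z$. Hence some $w'\in\mathcal W$ vanishes on $Z$, and then $\mathbb E\,w'(F)\le t/z$. By the minimax theorem, some convex combination $w$ of members of $\mathcal W$ satisfies $w(F)\le t/z$ for every thin set $F$. Now apply Lemma~\ref{lem:dense}.
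\end{proof}

We next apply Proposition~\ref{prop:cover} to systems of paths, and obtain a separator of small independence number.

\begin{proposition}\label{prop:sep}
Let $H$ be a graph, $t\ge2$ and $\varepsilon=1/(3t)$. There exist $\theta\in(0,1/4]$ and $a_0$ such that every induced $K_{t,t}$-free graph $G$ with no induced minor $H$ and with $a=\alpha(G)>a_0$ has a separation $(A,S,B)$ satisfying
\[
\alpha(S)\le2a^{1-\varepsilon},\qquad\alpha(A)\ge\theta a,\qquad\alpha(B)\ge\theta a.
\]
\end{proposition}

\begin{proof}
By adding a universal vertex to $H$, we may assume that $H$ has an edge and no isolated vertex. Let $H'$ be obtained from $H$ by subdividing every edge twice, and put
\[
h=|E(H')|,\qquad\theta=\frac1{8h},\qquad\sigma=a^{-\varepsilon},\qquad z=a^{1-\varepsilon},\qquad\lambda=4\sigma^{-1}\log a+3.
\]
Suppose that $a$ is large and that the required separation does not exist. Fix a maximum independent set $I$. A \emph{routing} $R$ assigns to each $(x,y)\in I^2$ a set $R_{xy}$, which is either empty or the vertex set of an $x$--$y$ path with at most $\lambda$ vertices. We require that at most $4\theta a^2$ of these sets are empty.

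\medskip\noindent\textbf{Claim 1.} For every $Z$ with $\alpha(Z)\le z$, some routing uses no vertex of $Z$.

Start with $G-Z$ and repeat the following step until no vertex is left. Choose a vertex, let $L_j$ be the ball of radius $j$ around it in the current graph, and let $Y_j=L_{j+1}\setminus L_j$. Take the least $r$ with $\alpha(Y_r)\le\sigma\alpha(L_r)$. Call $L_r$ a \emph{cluster}, and delete $L_r\cup Y_r$.

For $1\le j<r$, the sets $L_{j-1}$ and $Y_j$ are anticomplete, so $\alpha(L_{j+1})\ge(1+\sigma)\alpha(L_{j-1})$. Hence $(1+\sigma)^{\lfloor r/2\rfloor}\le a$, which gives $2r+1\le\lambda$. Thus any two vertices of a cluster are joined inside it by a path with at most $\lambda$ vertices.

The clusters are pairwise anticomplete, so their independence numbers sum to at most $a$. The set $S$ of vertices in no cluster therefore satisfies $\alpha(S)\le z+\sigma a=2a^{1-\varepsilon}\le\theta a$. In particular, the clusters together contain at least $(1-\theta)a$ vertices of $I$.

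Suppose that each cluster contains fewer than $(1-2\theta)a$ vertices of $I$. If some cluster contains at least $\theta a$ of them, let $A$ be that cluster. Otherwise, let $A$ be a union of clusters with $\theta a\le|A\cap I|<2\theta a$. In both cases the union $B$ of the remaining clusters has $|B\cap I|\ge\theta a$, so $(A,S,B)$ is a separation of the required kind, a contradiction. Hence one cluster contains at least $(1-2\theta)a$ vertices of $I$. Joining all pairs of them inside the cluster proves Claim~1.

\medskip
For a routing $R$, define the weighting
\[
w_R(v)=\frac{|\{(x,y)\in I^2:v\in R_{xy}\}|}{\lambda a^2}.
\]
By Claim~1 and Proposition~\ref{prop:cover}, there is a probability distribution $\mu$ on routings such that $w=\mathbb E_\mu w_R$ satisfies $e(w)=O_t(z^{-1/t})$.

Independently, choose a uniform vertex $x_u\in I$ for every $u\in V(H')$ and a routing $R^f$ from $\mu$ for every $f\in E(H')$. Orient $H'$ arbitrarily, and for $f=uv$ let $P_f=R^f_{x_ux_v}$. Then $P_f$ is empty with probability at most $4\theta$, and it contains each vertex $y$ with probability $\lambda w(y)$. If $f$ and $f'$ have no common end, then $P_f$ and $P_{f'}$ are independent. Since $2\varepsilon<(1-\varepsilon)/t$, for large $a$ we have
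\[
4\theta h+h^2\lambda^2e(w)=\tfrac12+O_{H,t}\bigl(a^{2\varepsilon-(1-\varepsilon)/t}\log^2a\bigr)<1.
\]
So we may fix an outcome in which every $P_f$ is nonempty, and $P_f$ and $P_{f'}$ are anticomplete whenever $f$ and $f'$ have no common end.

For $u\in V(H)$, let $B_u$ be the union of the sets $P_f$ over the edges $f$ of $H'$ at $u$. These sets are connected and pairwise anticomplete. For $uv\in E(H)$, let $f$ be the middle edge of the corresponding path in $H'$. Then $P_f$ meets both $B_u$ and $B_v$, and it is anticomplete to every other $B_x$ and to the paths of all other middle edges. Take a shortest subpath of $P_f$ from $B_u$ to $B_v$, and add its interior to $B_u$. Doing this for every edge of $H$ exhibits $H$ as an induced minor of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Take $\varepsilon,\theta,a_0$ from Proposition~\ref{prop:sep}. Let $\gamma=1-\varepsilon/2$, $\kappa=\theta^\gamma+(1-\theta)^\gamma-1>0$ and $f(a)=(a-a^\gamma)/2$. On $[1,\infty)$ we have $f\ge0$ and $0\le f'\le1/2$. Choose $C\ge a_0$ such that $4a^{1-\varepsilon}\le\kappa a^\gamma/2$ for all $a>C$.

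We use induction on $|V(G)|$ to find a list of sets satisfying (a), (b) and the following strengthening of (c), where $a=\alpha(G)$:
\[
\sum_i|J\cap X_i|-|J|\le f(a)\qquad\text{for every independent set }J.
\]
If $a\le C$, take the single set $V(G)$. Otherwise, take $(A,S,B)$ from Proposition~\ref{prop:sep}, and concatenate the lists for $G[A\cup S]$ and $G[B\cup S]$. Properties (a) and (b) are inherited. Put $s=\alpha(S)$ and $x=\alpha(A)$, so that $\alpha(B)\le a-x$ and $\theta a\le x\le(1-\theta)a$. By concavity, $x^\gamma+(a-x)^\gamma\ge(1+\kappa)a^\gamma$. Hence every independent set $J$ satisfies
\begin{align*}
\sum_i|J\cap X_i|-|J|&\le|J\cap S|+f(x+s)+f(a-x+s)\\
&\le2s+f(x)+f(a-x)\le4a^{1-\varepsilon}+f(a)-\kappa a^\gamma/2\le f(a).
\end{align*}
This completes the induction. Finally, (a) shows that $N(v)$ is covered by the sets $X_i$ containing $v$. Thus $\sum_{v\in J}\alpha(N(v))\le C\sum_i|J\cap X_i|\le2Ca$.
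\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s4}

Both upper bounds follow from one statement about weighted sums of independence numbers.

\begin{proposition}\label{prop:td}
Let $G$ be a pseudo-disk graph. Partition $V=V(G)$ into nonempty sets $U_j$, and give each $U_j$ a coefficient $\lambda_j>0$. Define
\[
\phi(X)=\sum_j\lambda_j\,\alpha(X\cap U_j),\qquad\Lambda=\sum_j\lambda_j.
\]
Then $G$ has a tree decomposition in which every bag $X$ satisfies $\phi(X)=O\bigl(\sqrt{\Lambda\,\phi(V)}\bigr)$, with an absolute implied constant.
\end{proposition}

We first set up Delaunay triangulations. Identify $V$ with a family of pseudo-disks, viewed on the sphere. Choose a finite set $W$ of at least four points, none on the boundary of a pseudo-disk. We require that $W$ contains a point of every pseudo-disk, a point of every nonempty intersection of two pseudo-disks, and a point $o$ outside all of them.

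Apply Lemma~\ref{lem:SH} repeatedly to the boundary curves, adding for every triple $\tau\subseteq W$ a curve $\gamma_\tau$ through $\tau$. By making small detours, we ensure that $\gamma_\tau\cap W=\tau$. Then add two curves running very close to each $\gamma_\tau$, one on each side. The result is still an arrangement of pseudo-circles. The two closed disks bounded by these curves and disjoint from $\gamma_\tau$ are the \emph{caps} of $\tau$. Every point of $W\setminus\tau$ lies in the interior of exactly one of them.

For $P\subseteq W$ with $|P|\ge4$, let $T_P$ be the simplicial complex whose triangles are the triples $\tau\subseteq P$ having a cap disjoint from $P$. This cap is unique, and we call it \emph{the cap of the triangle}. We write $P+w$ for $P\cup\{w\}$.

\begin{lemma}\label{lem:del}
Let $P\subseteq W$ with $|P|\ge4$.
\begin{enumerate}[label=(\roman*)]
\item $T_P$ is a triangulated sphere with vertex set $P$.
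\item Let $w\in W\setminus P$. The triangles of $T_P$ whose caps contain $w$ triangulate a polygon without interior vertices, whose boundary is the link of $w$ in $T_{P+w}$. Every edge of $T_{P+w}$ not incident with $w$ is an edge of $T_P$.
\item If $D$ is a cap or a member of $V$, then $D\cap P$ is empty or induces a connected subgraph of $T_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following immediate consequence of the definition. For $w\in W\setminus P$,
\begin{equation}\label{eq:insert}
\text{the triangles of $T_{P+w}$ avoiding $w$ are the triangles of $T_P$ whose caps avoid $w$.}
\end{equation}

(i) Let $p\in P$. Any two curves $\gamma_\tau$ with $p\in\tau\subseteq P$ cross at $p$ and at exactly one other point. After deleting $p$ from the sphere, these curves make $P\setminus\{p\}$ a generalized configuration, whose hull edges form the link of $p$ in $T_P$. By Lemma~\ref{lem:hull}, every link is a cycle. Thus $T_P$ is a closed surface with vertex set $P$.

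This surface is connected, by induction on $|P|$. For $|P|=4$ it is the boundary of a tetrahedron. Suppose that $T_P$ is connected and that a component of $T_{P+w}$ avoids $w$. By \eqref{eq:insert}, this component is a closed surface contained in $T_P$, so it equals $T_P$. It then contains the neighbors of $w$, a contradiction.

Let $R$ be the graph on $P$ formed by the edges of $T_P$ and all two-element sets $D\cap P$ with $D$ as in (iii). We show that $R$ is planar by the parity argument of \cite{BPR13}. For each edge $xy$ of $R$, choose a closed disk $D_{xy}$ that contains $x,y$ in its interior and no other point of $P$. It is either a set $D$ as in (iii), or is bounded by a slight perturbation of $\gamma_\tau$ for a triangle $\tau$ containing $xy$. Draw $xy$ inside $D_{xy}$.

Let $xy$ and $uv$ have no common end. The boundaries of $D_{xy}$ and $D_{uv}$ come from different curves of the arrangement and cross at most twice, so $D_{xy}\setminus D_{uv}$ is connected. Hence the arc $xy$ is homotopic within $D_{xy}$ to an arc that avoids $D_{uv}$. Since $u,v\notin D_{xy}$, the homotopy preserves the parity of the number of crossings with $uv$, and this number is even. By the Hanani--Tutte theorem, $R$ is planar.

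A triangulated closed surface of Euler characteristic $\chi$ on $P$ has $3(|P|-\chi)$ edges. As $T_P$ is connected and $R$ has at most $3|P|-6$ edges, $T_P$ is a sphere and $E(R)=E(T_P)$.

(ii) The triangles of $T_{P+w}$ that avoid $w$ form a closed disk. This disk is bounded by the link of $w$, and it contains every vertex of $P$ and every edge of $T_{P+w}$ not incident with $w$. By \eqref{eq:insert}, it is a subcomplex of the sphere $T_P$, and the triangles whose caps contain $w$ fill its complement.

(iii) We use induction on $|D\cap P|$. The statement holds if $|D\cap P|\le2$, since $E(R)=E(T_P)$, and it is trivial if $|P|=4$. Otherwise, suppose that $D\cap P$ is disconnected. Let $K$ be a smallest component, and choose $w\in(D\cap P)\setminus K$. At least one more point of $D\cap P$ lies outside $K$. By (ii), deleting $w$ from $P$ creates new edges only between neighbors of $w$, and none of these neighbors is in $K$. So $D\cap P\setminus\{w\}$ is disconnected in $T_{P\setminus\{w\}}$, contrary to the induction hypothesis.
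\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:td}]
The function $\phi$ is monotone and subadditive, and $\phi(K)\le\Lambda\le\phi(V)$ for every clique $K$. Let $C$ be the constant of Theorem~\ref{thm:pieces} for $t=3$ and the $1$-subdivision of $K_5$. For a cap $B$, let $V(B)$ be the set of members of $V$ that contain a point of $B\cap W$. Call $B$ \emph{heavy} if $o\notin B$ and $\phi(V(B))>4C\Lambda$. The heavy caps and the members of $V$ together form a family of pseudo-disks in the plane obtained by deleting $o$.

\medskip\noindent\textbf{Claim 1.} If $\mathcal J$ is a family of heavy caps, no two of which share a point of $W$, then $|\mathcal J|\le\phi(V)/\Lambda$.

Let $G_j$ be the graph on $U_j\cup\mathcal J$ in which two sets are adjacent if they share a point of $W$. Then $G_j[U_j]=G[U_j]$, and $\mathcal J$ is independent. By Lemma~\ref{lem:del}(iii) with $P=W$, the graph $G_j$ is a string graph. It is induced $K_{3,3}$-free: in an induced $K_{3,3}$, every edge would be witnessed by a point lying in exactly two of the six sets, contrary to Lemma~\ref{lem:pd}(i). So \eqref{eq:sum} gives
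\[
\sum_{B\in\mathcal J}\alpha(V(B)\cap U_j)\le2C\bigl(|\mathcal J|+\alpha(U_j)\bigr).
\]
Multiplying by $\lambda_j$ and summing over $j$, we obtain $4C\Lambda|\mathcal J|\le2C(\Lambda|\mathcal J|+\phi(V))$. This proves Claim~1.

\medskip
By Claim~1 and Lemma~\ref{lem:pd}(ii), there is a set $P\subseteq W$ that contains $o$, meets every heavy cap, and satisfies $4\le|P|=O(\phi(V)/\Lambda)$. Let $Q$ be the dual graph of $T_P$. It is planar and has $2|P|-4$ vertices.

For a triangle $\tau$ of $T_P$ with cap $B$, let $\beta(\tau)$ consist of $V(B)$ and the members of $V$ that contain a point of $\tau$. The cap $B$ avoids $P$, so it avoids $o$ and is not heavy. Each point of $\tau$ contributes a clique. Hence
\begin{equation}\label{eq:bag}
\phi(\beta(\tau))\le(4C+3)\Lambda.
\end{equation}
For $w\in W$, let $Q(w)$ be the set of triangles of $T_P$ that have $w$ as a vertex or in their cap. By Lemma~\ref{lem:del}(i) and (ii), it is nonempty and connected in $Q$.

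\medskip\noindent\textbf{Claim 2.} If $ww'$ is an edge of $T_W$, then $Q(w)\cup Q(w')$ is connected in $Q$.

By Lemma~\ref{lem:del}(ii), $ww'$ is an edge of $T_{P+w+w'}$. If $w,w'\in P$, then a triangle containing this edge lies in both sets. If exactly one of them lies in $P$, say $w'$, then $w'$ is a vertex of the polygon triangulated by $Q(w)$, and again the two sets intersect.

Suppose that $w,w'\notin P$. By Lemma~\ref{lem:del}(ii) applied to $P+w$ and $w'$, some triangle $wxy$ of $T_{P+w}$ has $w'$ in its cap. The edge $xy$ is on the boundary of the polygon triangulated by $Q(w)$. Hence its two triangles in $T_P$ are $\tau_1\in Q(w)$ and $\tau_2\notin Q(w)$. It suffices to show that one of them belongs to $Q(w')$.

Suppose that neither does. By \eqref{eq:insert}, both are triangles of $T_{P+w'}$, and $\tau_2$ is a triangle of $T_{P+w+w'}$. Let $\tau$ be the other triangle of $T_{P+w+w'}$ containing $xy$. It is not $wxy$, whose cap contains $w'$. So $\tau$ is a triangle of $T_{P+w'}$, and therefore $\tau=\tau_1$. But the cap of $\tau_1$ contains $w$. This contradiction proves Claim~2.

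\medskip
For $D\in V$, the set $\{\tau:D\in\beta(\tau)\}$ equals $\bigcup_{w\in D\cap W}Q(w)$. It is nonempty, and it is connected in $Q$ by Claim~2 and Lemma~\ref{lem:del}(iii). Adjacent vertices of $G$ share a point of $W$, so they lie in a common set $\beta(\tau)$.

Take a tree decomposition of $Q$ with bags of size $O(\sqrt{\phi(V)/\Lambda})$, and replace each bag $Y$ by $\bigcup_{\tau\in Y}\beta(\tau)$. By the previous paragraph, this is a tree decomposition of $G$. The required bound follows from \eqref{eq:bag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), partition $V$ into cliques by repeatedly removing a maximum clique of the remaining graph. For $j\ge0$, let $U_j$ be the union of the removed cliques $K$ with $2^j\le\log(|K|+1)<2^{j+1}$. Discard the empty sets $U_j$, and put $\lambda_j=2^j$. Then $\Lambda\le2\log(n+1)$. Since $\alpha(U_j)$ is at most the number of cliques forming $U_j$, we also have
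\[
\phi(V)\le\sum_K\log(|K|+1)\le n.
\]
By Proposition~\ref{prop:td}, $G$ has a balanced separator $X$ with $\phi(X)=O(\sqrt{n\log n})$. Partition each $X\cap U_j$ into at most $c\,\alpha(X\cap U_j)$ cliques. The first clique placed in $U_j$ was maximum in a graph containing $G[U_j]$, so every clique of $G[U_j]$ has weight less than $2^{j+1}$. The total weight is therefore at most $2c\,\phi(X)=O(\sqrt{n\log n})$.

For (ii), apply Proposition~\ref{prop:td} with the single set $V$ and coefficient $1$. We obtain a balanced separator $X$ with $\alpha(X)=O(\sqrt{\alpha(G)})$, which can be partitioned into at most $c\,\alpha(X)$ cliques.

Part (ii) is tight for square grids. They are triangle-free disk graphs, and their balanced separators have $\Omega(\sqrt n)$ vertices.

To see that (i) is tight, let $p$ be large and $q=\lfloor p\log p\rfloor$. For $1\le i\le p$, \emph{row} $i$ consists of $p$ strictly nested rectangles, all very close to $[0,q+1]\times[i-\frac14,i+\frac14]$. For $1\le j\le q$, \emph{column} $j$ consists of the rectangles
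\[
[j-d_i,\,j+d_i]\times[i-\tfrac18,\,i+\tfrac98],\qquad0\le i\le p,
\]
where $d_i=1/4$ for even $i$ and $d_i=1/5$ for odd $i$. Any two boundaries are disjoint or cross twice, so these $n=p^2+(p+1)q$ rectangles are pseudo-disks. Each column induces a path, and every rectangle of a row meets every column. A clique meets at most one row and at most one column.

Consider disjoint cliques of total weight less than $q/10$. Each nonempty clique has weight at least $1$, so more than $9q/10$ columns are untouched. Covering one row costs at least $\log(p+1)$, so covering all rows costs at least $p\log(p+1)\ge q$. Hence some rectangle of a row is not covered. It joins all untouched columns into a component with more than $9(p+1)q/10>2n/3$ vertices. Every clique-based separator therefore has weight at least $q/10=\Omega(\sqrt{n\log n})$.
\end{proof}

\section{Concluding remarks}\label{s5}

Theorem~\ref{thm:main} answers Problem~\ref{prob} up to a constant factor. Its proof also shows that every pseudo-disk graph $G$ has tree-independence number $O(\sqrt{\alpha(G)})$. We have not analyzed the time needed to construct the separators.

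Theorem~\ref{thm:pieces} applies well beyond pseudo-disks, and we record one consequence. A \emph{geometric graph} is a graph drawn with straight-line edges on points in general position. A \emph{natural $k$-grid} consists of two sets of $k$ pairwise disjoint edges such that every edge of one set crosses every edge of the other. Ackerman et al.\ \cite{AFPS14} proved that a geometric graph with no natural $k$-grid has $O_k(n\log^2n)$ edges.

\begin{corollary}\label{cor:grid}
Every geometric graph on $n\ge2$ vertices with no natural $k$-grid has $O_k(n\log n)$ edges.
\end{corollary}

\begin{proof}
Let $G$ be the intersection graph of the edges, taken as closed segments. It is a string graph with $\alpha(G)\le n/2$. Suppose that it contains an induced $K_{3k,3k}$. Any $k$ segments on one side share endpoints with at most $2k$ segments on the other side, so they form a natural $k$-grid with $k$ of the rest. Thus $G$ is induced $K_{3k,3k}$-free.

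Apply Theorem~\ref{thm:pieces}, and let $S$ be the set of vertices of $G$ lying in at least two of the sets $X_i$. By (c), $\alpha(S)\le\alpha(G)/2$. By (a), each component of $G-S$ lies in one set $X_i$, so it has independence number at most $C$.

Pach and T\"or\H{o}csik \cite{PT94} proved that a geometric graph on $m$ vertices with no $C+1$ pairwise disjoint edges has at most $C^4m$ edges. Different components of $G-S$ use disjoint sets of endpoints, so $G-S$ has at most $C^4n$ vertices. Now repeat the argument with $G[S]$. The independence number at least halves in each round, so there are at most $\log n$ rounds.
\end{proof}

Corollary~\ref{cor:grid} falls short of the bound $O_k(n)$ conjectured in \cite{AFPS14}. We also do not know whether the tree-independence number is $O(\sqrt{\alpha(G)})$ for all graphs covered by Theorem~\ref{thm:pieces}. The triangulations of Section~\ref{s4} are specific to pseudo-disks.

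\begin{thebibliography}{99}\small
\bibitem{AFPS14} E. Ackerman, J. Fox, J. Pach and A. Suk, On grids in topological graphs, \emph{Comput. Geom.} 47 (2014).
\bibitem{AHW19} A. Adamaszek, S. Har-Peled and A. Wiese, Approximation schemes for independent set and sparse subsets of polygons, \emph{J. ACM} 66 (2019).
\bibitem{BBKMZ20} M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx and T. C. van der Zanden, A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs, \emph{SIAM J. Comput.} 49 (2020).
\bibitem{BKMT23} M. de Berg, S. Kisfaludi-Bak, M. Monemizadeh and L. Theocharous, Clique-based separators for geometric intersection graphs, \emph{Algorithmica} 85 (2023).
\bibitem{BPR13} S. Buzaglo, R. Pinchasi and G. Rote, Topological hypergraphs, in \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013.
\bibitem{CH12} T. M. Chan and S. Har-Peled, Approximation algorithms for maximum independent set of pseudo-disks, \emph{Discrete Comput. Geom.} 48 (2012).
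\bibitem{CCSL26} M. Chudnovsky, J. Codsi, Ajaykrishnan E S and D. Lokshtanov, Tree independence IX. A trichotomy for excluded induced minors, arXiv:2607.12090.
\bibitem{CSL25} M. Chudnovsky, Ajaykrishnan E S and D. Lokshtanov, (Treewidth, clique)-boundedness and poly-logarithmic tree-independence, preprint, 2025.
\bibitem{Fre87} G. N. Frederickson, Fast algorithms for shortest paths in planar graphs, with applications, \emph{SIAM J. Comput.} 16 (1987).
\bibitem{GP84} J. E. Goodman and R. Pollack, Semispaces of configurations, cell complexes of arrangements, \emph{J. Combin. Theory Ser. A} 37 (1984).
\bibitem{HS26} S. Hajebi and S. Spirkl, Tree-alpha and excluding finitely many graphs, arXiv:2605.01223.
\bibitem{Knu92} D. E. Knuth, \emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, 1992.
\bibitem{KL24} T. Korhonen and D. Lokshtanov, Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results, \emph{Proc. SODA}, 2024.
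\bibitem{Lee17} J. R. Lee, Separators in region intersection graphs, \emph{Proc. ITCS}, 2017.
\bibitem{LR99} T. Leighton and S. Rao, Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms, \emph{J. ACM} 46 (1999).
\bibitem{LT79} R. J. Lipton and R. E. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979).
\bibitem{Mat14} J. Matou\v{s}ek, Near-optimal separators in string graphs, \emph{Combin. Probab. Comput.} 23 (2014).
\bibitem{MSW90} J. Matou\v{s}ek, R. Seidel and E. Welzl, How to net a lot with little: small $\varepsilon$-nets for disks and halfspaces, \emph{Proc. SoCG}, 1990.
\bibitem{NW26} M. Niu and X. Wang, Sim-width, induced matching treewidth, and tree-independence number in induced $K_{t,t}$-free graphs, arXiv:2609.18648.
\bibitem{PT94} J. Pach and J. T\"or\H{o}csik, Some geometric applications of Dilworth's theorem, \emph{Discrete Comput. Geom.} 12 (1994).
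\bibitem{Pin14} R. Pinchasi, A finite family of pseudodiscs must include a ``small'' pseudodisc, \emph{SIAM J. Discrete Math.} 28 (2014).
\bibitem{PR08} E. Pyrga and S. Ray, New existence proofs for $\varepsilon$-nets, \emph{Proc. SoCG}, 2008.
\bibitem{RR20} R. Raman and S. Ray, Constructing planar support for non-piercing regions, \emph{Discrete Comput. Geom.} 64 (2020).
\bibitem{SH91} J. Snoeyink and J. Hershberger, Sweeping arrangements of curves, in \emph{Discrete and Computational Geometry}, DIMACS Series 6, AMS, 1991.
\end{thebibliography}

\end{document}
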